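\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\bba}{{\mathbb{A}}}
\newcommand{\bbf}{{\mathbb{F}}}
\newcommand{\bbg}{{\mathbb{G}}}
\newcommand{\bbp}{{\mathbb{P}}}
\newcommand{\bbq}{{\mathbb{Q}}}
\newcommand{\bbr}{{\mathbb{R}}}
\newcommand{\bbz}{{\mathbb{Z}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sel}{\operatorname{Sel}}

\title[Waring's problem for algebraic groups]{Waring's problem for algebraic groups and for products of rational functions}
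\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a non-constant regular function on a connected linear algebraic group over a number field $K$. Assuming that Tate--Shafarevich groups of elliptic curves are finite, we prove a local-global principle for the ``Easier Waring's Problem'': every element of $K$ is a bounded signed sum of values of $f$ if and only if $f$ is unbounded over every completion of $K$. A similar statement holds when $f$ is bounded at some places. For semisimple groups the result is unconditional. For an arbitrary rational function in one variable, we prove the same conditional principle for sums of products of values; if the function has a pole over every completion, the bounds depend only on its degree. Both results come from a theorem about valuations on ultraproducts of number fields.
\end{abstract}

\maketitle

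\section{Introduction}

Hilbert \cite{Hilbert} solved Waring's Problem (WP) by showing that, for each $d$, a bounded number of $d$th powers suffices to represent every natural number. Kamke \cite{Kamke} extended this to values of polynomials, and Wright \cite{Wright} proposed the Easier Waring's Problem (EWP), in which terms may be subtracted as well as added. Both problems make sense for any function $f$ with values in a number field $K$. One says that $f$ satisfies WP (resp.\ the EWP) if every element of $K$ is a sum (resp.\ a signed sum) of a fixed number of values of $f$.

For rational functions in one variable, Poonen \cite{Poonen} proved the EWP when all poles are rational, and asked whether in general the only obstructions are local. Im and Larsen \cite{IL} proved the EWP for Laurent polynomials over every field of characteristic $0$, settled WP over $\bbq$ for polynomials and for functions of degree $2$, and recorded the local necessary conditions: in particular, $f$ must be unbounded over every completion. Larsen and Nguyen \cite{LN} treated polynomial maps to unipotent groups.

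In these positive results the function has a rational pole, and the EWP can be deduced from an identity $\sum \pm f(g_i(t))=t$. If $f$ has no rational pole, or if $f$ is a regular function on an anisotropic reductive group, then no such identity exists, since the left side is finite at $t=\infty$. Such a function can nevertheless be unbounded over every completion. An example is the trace on the elements of norm one in a non-solvable Galois extension of $K$.

In this paper, we give a method which does not need a rational pole. Polynomials and Laurent polynomials are the regular functions on $\bbg_a$ and $\bbg_m$. We show that the local conditions for the EWP are sufficient for regular functions on \emph{every} connected linear algebraic group (Theorem~\ref{groups}). Over totally imaginary fields this also settles WP and, for groups with weak approximation, gives the Hasse principle in the form asked for by Poonen (Corollary~\ref{hasse}). We then show that the local conditions are sufficient for \emph{every} rational function in one variable, provided that the terms may be products of a bounded number of values (Theorem~\ref{products}).

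Except for semisimple groups, these results depend on the following standard conjecture.
\begin{itemize}
\item[(TS)] For every elliptic curve over a number field and every prime $\ell$, the $\ell$-primary part of the Tate--Shafarevich group is finite.
\end{itemize}
We do not decide whether the products in Theorem~\ref{products} can be dispensed with, and we do not treat unsigned sums over fields with a real place.

The bounded sums in question form a module over a Pr\"ufer ring in an ultrapower of $K$, so membership can be tested at valuations. These Pr\"ufer rings go back to Dress \cite{Dress} and Roquette \cite{Roquette}; see \cite{ADF} for a bounded generation theorem for the related ring of totally $p$-integral elements. Our main point is Theorem~\ref{valuations}: a valuation of the ultrapower which does not come from places of $K$ has algebraically closed henselization. This resembles the theorem of Frey and Prestel on PAC fields \cite[\S11.5]{FJ}. We prove it one prime $\ell$ at a time, by Swinnerton-Dyer's idea \cite{SD} of shrinking a Selmer group until (TS) produces a rational point. For $\ell=2$ we quote a theorem of Harpaz and Skorobogatov \cite{HS}. For odd $\ell$ we develop a version of the method for the dihedral twists of Mazur and Rubin \cite{MR}.

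\section{Generalities}

Let $f$ be a regular function on a variety $X$ over a number field $K$. A \emph{difference} is an element $f(p)-f(q)$ with $p,q\in X(K)$. We write $B(f)$ for the set of places $w$ such that $f$ is bounded on $X(K_w)$. Given a set $B$ of places, we call $c\in K$ \emph{$B$-integral} if $|c|_w\le 1$ for all $w\in B$.

\begin{defn}
We say $f$ \emph{satisfies the local-global principle} if there are positive integers $M$ and $N$ such that $Mc$ is a sum of $N$ differences for every $B(f)$-integral $c\in K$.
\end{defn}

Such a function satisfies the EWP if and only if $B(f)$ is empty.

Let $F$ be the ultraproduct of number fields $K_1,K_2,\ldots$ with respect to a non-principal ultrafilter. Every finite extension of $F$ is an ultraproduct of extensions of the $K_i$. By a \emph{finite set of places} of $F$ we mean a sequence $S=(S_i)$ of finite sets of places of the $K_i$; their sizes need not be bounded. A \emph{box at $S$} is the ultraproduct of sets $K_i\cap U_i$, where $U_i$ is a non-empty open subset of $\prod_{w\in S_i}K_{i,w}$.

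The word \emph{valuation} will mean a non-trivial Krull valuation of residue characteristic $0$, with no relation to the ultraproduct structure assumed. We denote its ring by $\cO_v$ and its maximal ideal by $\fm_v$.

\begin{defn}
A valuation $v$ on $F$ \emph{depends on $S$} if $\fm_v$ contains a box at $S$ which contains $0$. It is \emph{free} if it depends on no finite set of places.
\end{defn}

\begin{lem}\label{approx}
Let $v$ be a valuation on $F$.
\begin{enumerate}[$(a)$]
\item If $v$ depends on $S$, then $b\fm_v$ contains a box at $S$ around $0$ for every $b\in F^*$.
\item If $v$ does not depend on $S$, then every box at $S$ is $v$-adically dense in $F$.
\item If $v$ depends on a disjoint union $S_1\cup S_2$, it depends on $S_1$ or on $S_2$.
\item If $v$ is free, so are its non-trivial coarsenings and its extensions to finite extensions of $F$.
\end{enumerate}
\end{lem}

\begin{proof}
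A non-zero multiple of a box is a box, which gives (a). For the same reason, in case (b) every box around $0$ contains elements $y$ with $v(y)$ arbitrarily negative. Given $x_1$ in a box and $x_0\in F$, a suitable $y$ makes $x_1+(x_0-x_1)y/(1+y)$ lie in that box and be as close to $x_0$ at $v$ as we wish.

For (c), let $U\subset\fm_v$ be a box around $0$ at $S_1\cup S_2$, and suppose $v$ depends on neither set. By (b), there is $x_j\in 1+\fm_v$ which is very small at $S_j$. Now choose $e\in F$ so close to $1$ at $S_1$ and to $0$ at $S_2$ that $e(1-e)$ and $x=ex_1+(1-e)x_2$ both lie in $U$. Then $e\in\cO_v$, so $x\in 1+\fm_v$, a contradiction.

For (d), the maximal ideal of a coarsening is contained in $\fm_v$, and a box around $0$ in a finite extension meets $F$ in a box.
\end{proof}

For the rest of this section, $F$ is an ultrapower of $K$, so $K$ is algebraically closed in $F$. Let $P\in K[x]$ be monic and separable of degree $d\ge1$. Let $\cP$ be the $K$-subalgebra of $F$ generated by the elements
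$$x^j/P(x),\qquad 0\le j\le d,\quad x\in F,\quad P(x)\neq0.$$
The next lemma is classical \cite{Roquette}.

\begin{lem}\label{prufer}
The localization of $\cP$ at a maximal ideal is either $F$ or the ring of a valuation on $F$. If $\cO_v\supseteq\cP$, then $P$ has no root in the residue field of $v$.
\end{lem}

\begin{proof}
Let $x\in F\setminus K$. Some $K$-linear combination of the $x^j/P(x)$ equals $1$, so one of them is a unit of the localization. Dividing a neighboring one by it, we find that the localization contains $x$ or $1/x$. A root of $P$ in the residue field would lift to some $x$ with $0\neq P(x)\in\fm_v$, and then $1/P(x)\notin\cO_v$.
\end{proof}

\begin{lem}\label{generate}
Let $L/K$ be finite, and let $\theta\in L(x)$ have a pole at every root of $P$. Then the $L$-subalgebra of $L\otimes_KF$ generated by the values $\theta(x)$, $x\in F\setminus K$, contains $\cP$.
\end{lem}

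\begin{proof}
Consider the maps $\theta(x+n)$ and $\theta(n+1/x)$ from $\bbp^1$ to $\bbp^1$, for $n\in\bbz$. A non-constant rational function is not periodic, so these maps separate geometric points, and they have no common critical point. By noetherianity, the same holds for a finite subfamily $\theta_1=\theta,\theta_2,\ldots,\theta_s$. Let $U$ be the complement of their poles. The morphism $U\to\bba^s$ which they define is finite, injective and unramified, hence a closed immersion. Each $x^j/P(x)$ is regular on $U$ and is therefore a polynomial over $L$ in the $\theta_i$. We can evaluate this identity at any $x\in F\setminus K$.
\end{proof}

\begin{lem}\label{local}
There are positive integers $M$ and $n$ such that, for every place $w$ of $K$ and every $c\in K_w$ with $|c|_w\le1$,
$$Mc=\sum_{j=1}^n\Bigl(\frac1{P(x_j)}-\frac1{P(y_j)}\Bigr)$$
has a solution in $K_w$.
\end{lem}

\begin{proof}
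For all but finitely many $w$, the residue field $\bbf_q$ has characteristic $p>4d$ and $P$ has separable reduction. At least $q/2$ elements of $\bbf_q$ are not roots of $PP'$. By Hensel's lemma, the values of $1/P$ include all the elements of a set $D$ of at least $q/2d$ residue classes. As $p>2d$, the set $D-D$ generates $\bbf_q$ additively. A symmetric generating set of density at least $\delta$ which contains $0$ covers a finite group in at most $3/\delta$ steps, so $6d$ differences give all integers of $K_w$.

At each remaining place, the differences contain a neighborhood of $0$. We take $M$ divisible enough for the finite ones, and then $n$ large enough for the infinite ones.
\end{proof}

We say $\cA\subseteq F$ is \emph{unbounded at $v$} if it generates $F$ as an $\cO_v$-module.

\begin{prop}\label{criterion}
Let $B$ be a set of places of $K$, and let $\cA$ be a $\cP$-submodule of $F$ containing $1$. Suppose that $\cA$ is unbounded at every valuation $v$ with $\cO_v\supseteq\cP$ which is free or depends on a set disjoint from $B$. Then $\cA$ contains every $c=(c_i)$ with all $c_i$ $B$-integral.
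\end{prop}

\begin{proof}
By Lemma~\ref{prufer}, it suffices to show $c\in\cA\cO_v$ whenever $\cO_v\supseteq\cP$. This is clear if $\cA$ is unbounded at $v$. Otherwise, by Lemma~\ref{approx}(c), $v$ depends on some $S$ with all $S_i\subseteq B$. Lemma~\ref{local} and weak approximation give $x_j,y_j\in F$ such that
$$Mc-\sum_{j=1}^n\Bigl(\frac1{P(x_j)}-\frac1{P(y_j)}\Bigr)\in\fm_v .$$
Hence $c\in\cO_v\subseteq\cA\cO_v$.
\end{proof}

\section{The EWP for linear algebraic groups}

Our main result is the following.

\begin{theorem}\label{groups}
Let $G$ be a connected linear algebraic group over a number field $K$, and let $f$ be a non-constant regular function on $G$. Assume either \textup{(TS)} or that $G$ is semisimple. Then $f$ satisfies the local-global principle. In particular, $f$ satisfies the EWP if and only if it is unbounded on $G(K_w)$ for every place $w$.
\end{theorem}

The arithmetic content lies in the next theorem, which is proved in Section~\ref{sec-val}.

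\begin{theorem}\label{valuations}
Assume \textup{(TS)}. The henselization of an ultraproduct of number fields at a free valuation is algebraically closed.
\end{theorem}

For semisimple groups, the following lemma takes its place.

\begin{lem}\label{semisimple}
Let $\rho$ be a non-trivial representation of a connected semisimple group $G$ over $K$. Let $v$ be a free valuation on an ultrapower $F$ of $K$. Then the matrix entries of $\rho(G(F))$ are unbounded at $v$.
\end{lem}

\begin{proof}
Suppose not. The valuations of the eigenvalues of elements of $\rho(G(F))$, and all their integer multiples, are then uniformly bounded, so they lie in a proper convex subgroup. After coarsening $v$, we may assume all these eigenvalues are units.

The group $G$ is quasi-split outside a finite set $S$ of places. Choose a monic polynomial over $F$ which is close at $S$ to one defining a Galois splitting field of $G$, and close at $v$ to one with distinct integer roots. It has a root in the henselization $F^h$. Over the field generated by this root, $G$ is quasi-split, by the Hasse principle for the variety of Borel subgroups \cite{Harder} applied in each component. So $G$ has a Borel subgroup over the residue field of $v$.

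Choose a regular element in the Lie algebra of a maximal torus of this Borel subgroup, and lift it to $\cO_v$. Its centralizer is a torus over $\cO_v$. The sum of the positive coroots lifts to a cocharacter $\lambda$ of this torus over a finite extension $F'\subset F^h$ of $F$. Let $u\in F'^*$ have positive valuation in $F^h$ and be a unit at all other extensions of $v$ to $F'$. Since $\rho\circ\lambda$ is non-trivial, the image under $\rho$ of $N_{F'/F}(\lambda(u))\in G(F)$ has an eigenvalue which is not a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{groups}]
Suppose first that $f$ is not invariant under the unipotent radical. Then $f(g\exp(tY))$ is a non-constant polynomial in $t$ for some $g\in G(K)$ and some $Y$ in the Lie algebra of the radical. By \cite[\S3]{IL}, every element of $K$ is a bounded sum of differences. Otherwise $f$ factors through the reductive quotient, and the quotient map is surjective on points over every field. We may therefore assume $G$ is reductive.

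Let $\rho$ be the representation of $G$ on the span of the right translates of $f$. After subtracting a constant from $f$, we may assume $\rho$ has no trivial constituent. The $K$-span $A$ of $\rho(G(K))$ is a semisimple algebra, and $f=\phi\circ\rho$ for a linear form $\phi$ on $A$. The two-sided translates of $f$ by any Zariski-dense subgroup span all matrix entries of $\rho$.

Let $F$ be an ultrapower of $K$, and let $I\subseteq A\otimes_KF$ be the $\bbq$-span of the elements $\rho(g)-\rho(g')$ with $g,g'\in G(F)$. It is closed under multiplication, and under multiplication by $\rho(G(F))$ on either side. We apply Proposition~\ref{criterion} to $\cA=\phi(I)$ and $B=B(f)$.

We first construct $P$. Let $T$ be a maximal torus of $G$. Let $\mu_1,\ldots,\mu_r$ represent the Galois orbits of non-zero weights of $\rho$, and let $L_j$ be the field of definition of $\mu_j$. The $K$-span of the $\rho(t)-\rho(t')$, for $t,t'\in T(K)$, is the algebra $D=\prod_j L_j$. Its identity $e_T$ is the projection to the sum of the non-zero weight spaces. The composites of the $\mu_j$ with the embeddings $L_j\to\overline\bbq$ are distinct non-trivial characters of $\mathrm{Res}_{K/\bbq}T$, in which $T(K)$ is Zariski-dense. By linear independence of characters, $D$ is already the $\bbq$-span of the $\rho(t)-\rho(t')$. Thus $D\subseteq I$.

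Let $K(\alpha)$ be a Galois extension splitting $T$, and let $P$ be the minimal polynomial of $\alpha$. Choose a cocharacter $\lambda$ which is orthogonal to no non-zero weight, and put
$$u(x)=\prod_{\sigma\in\Gal(K(\alpha)/K)}(\sigma\lambda)(x-\sigma\alpha)\in T(K(x)).$$
Then $\theta_j=\mu_j(u)+\mu_j(u)^{-1}\in L_j(x)$ has a pole at every root of $P$. The ring $I\cap(L_j\otimes_K F)$ contains $L_j$ and the values of $\theta_j$ on $F\setminus K$. By Lemma~\ref{generate}, $\cP e_T\subseteq I$. As $T$ acts non-trivially on every constituent of $\rho$, we have $Ae_TA=A$, so $\cP A\subseteq I$. Hence $I$ is a $\cP$-module, and $\cA$ is a $\cP$-module containing $\phi(A)=K$.

Under (TS), Theorem~\ref{valuations} and Lemma~\ref{prufer} show that no free valuation has $\cO_v\supseteq\cP$. If $G$ is semisimple, $\cA$ is unbounded at every free valuation by Lemma~\ref{semisimple}.

Next let $S$ be a finite set of places of $K$ disjoint from $B(f)$. The closure of $G(K)$ in $\prod_{w\in S}G(K_w)$ has finite index \cite[\S3]{Sansuc}, so it contains a product of open subgroups $H_w$ of finite index. If $f$ were bounded on $H_w$, then $\rho(H_w)$ would be bounded, and so would $\rho(G(K_w))$. Therefore $f$ takes values on $G(K)$ which are arbitrarily large at all places of $S$ at once. By Lemma~\ref{approx}(a), $\cA$ is unbounded at every valuation depending on a set disjoint from $B(f)$.

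Proposition~\ref{criterion} now applies. Suppose that for every $i$ there is a $B(f)$-integral $c_i$ such that none of $c_i,2c_i,\ldots,ic_i$ is a sum of $i$ differences. Then $(c_i)\notin\cA$ by \L o\'s's theorem, a contradiction. So for some $i$ there is no such $c_i$, and we may take $M=i!$ and $N=i\cdot i!$.
\end{proof}

\begin{cor}\label{hasse}
In the situation of Theorem~\ref{groups}, let $\Delta$ be the additive group generated by the differences.
\begin{enumerate}[$(a)$]
\item If $B(f)$ contains no real place, every element of $\Delta$ is a sum of a bounded number of differences.
\item If $K$ is totally imaginary and $n$ is large, the sums of $n$ values of $f$ are exactly the elements of $nf(1)+\Delta$. In particular, $f$ satisfies WP if and only if $B(f)$ is empty.
\item If $K$ is totally imaginary, $G$ has weak approximation and $n$ is large, then $f(g_1)+\cdots+f(g_n)=c$ satisfies the Hasse principle for all $c\in K$.
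\end{enumerate}
\end{cor}

\begin{proof}
If $f$ is not invariant under the unipotent radical, then $\Delta=K$, and it suffices to treat a non-constant polynomial on $\bbg_m$. So we may assume that $G$ is reductive and keep the notation of the last proof.

No complex place lies in $B(f)$, so in case (a) the $B(f)$-integral elements form a ring $O$. The trace form of $A$ is non-degenerate, so $f(g)$ is a linear combination of functions $\operatorname{tr}\rho(g_0g)$ with $g_0\in G(K)$. These are integral on $G(K_w)$ for $w\in B(f)$. Hence, for some positive integer $M'$, the function $M'f$ is integral at all such $w$, and $MO\subseteq\Delta\subseteq M'^{-1}O$. Since $M'^{-1}O/MO$ is finite, (a) follows.

For (b), a real linear form on $A\otimes_\bbq\bbr$ which is non-negative on $\rho(G(K))$ is non-negative on $\rho(G(K\otimes\bbr))$ by real approximation. A regular function on a connected complex group with real part bounded below is constant. As $\rho$ has no trivial constituent, the form is zero. It follows that $-\rho(1)$ is a non-negative rational combination of elements of $\rho(G(K))$. Thus $\sum_{i=1}^m\rho(g_i)=0$ for some $g_i\in G(K)$ with $g_1=1$. Then $\sum_i f(g_ig)=0$ for all $g$, so every difference is a sum of $m$ values. By (a), for large $n$ the sums of $n$ values contain a coset of $\Delta$, and they clearly lie in $nf(1)+\Delta$.

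For (c), suppose the equation is everywhere locally soluble. Approximating the local solutions at the places of $B(f)$ dividing $MM'$, we find $\delta\in\Delta$ with $c-nf(1)-\delta\in MO$. Now apply (b).
\end{proof}

For example, let $f$ be the trace on the elements of norm one in a proper finite extension $L/K$. Then $B(f)$ is the set of places for which $L\otimes K_w$ is a field. Theorem~\ref{groups} also covers every $f\in K(x)$ with at most two poles, rational or not, since the complement of these poles is $\bbg_a$ or a torus.

\section{The EWP for products of rational functions}

\begin{theorem}\label{products}
Assume \textup{(TS)}. Let $K$ be a number field, and let $f\in K(x)$ have degree $d\ge1$.
\begin{enumerate}[$(a)$]
\item For some $r$, the function $f(x_1)f(x_2)\cdots f(x_r)$ satisfies the local-global principle.
\item If $f$ has a pole in $\bbp^1(K_w)$ for every place $w$, then every element of $K$ is a signed sum of at most $N$ products of at most $N$ values of $f$. Here $N$ depends only on $d$, and not on $f$ or $K$.
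\end{enumerate}
\end{theorem}

The condition in (b) is necessary. It holds, for instance, over $\bbq$ for $1/((x^3-19)(x^2+x+1))$.

\begin{proof}
For (a), we may assume that $\infty$ is not a pole. Let $P$ be the monic separable polynomial whose roots are the poles, and let $B=B(f)$, which is also the set of places where the product is bounded. Let $F$ be an ultrapower of $K$, and let $\cA$ be the $K$-algebra generated by $f(F)$. It contains $\cP$ by Lemma~\ref{generate}. By weak approximation, it is unbounded at every valuation depending on a set disjoint from $B$. As before, no free valuation has $\cO_v\supseteq\cP$. So Proposition~\ref{criterion} applies.

The differences $f(a)-f(b)$, $a,b\in K$, span $K$ over $\bbq$, since their closure in $K\otimes\bbr$ has non-empty interior. Hence each element of $\cA$ is, for some $r$, a $\bbq$-linear combination of differences of $r$-fold products. We conclude by \L o\'s's theorem as in Theorem~\ref{groups}, allowing all $r\le i$ in the $i$th component.

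For (b), let $F$ be an ultraproduct of arbitrary number fields $K_i$, and let $f=(f_i)\in F(x)$, where each $f_i$ has degree $d$ and satisfies the hypothesis. It suffices to prove that the ring $R=\bbq[f(F)]$ equals $F$. Indeed, \L o\'s's theorem then gives a bounded representation of $Mc$, uniformly in $K$, $f$ and $c$, and we may replace $c$ by $c/M$.

Suppose $R\subseteq\cO_v$ for a valuation $v$. By weak approximation and Lemma~\ref{approx}(a), $v$ is free, and so are its coarsenings. If it has a coarsening of rank one, then for that valuation $F$ is dense in its henselization, which is $\overline F$ by Theorem~\ref{valuations}. We can then approximate a pole of $f$, a contradiction. Otherwise the value group is the union of its proper convex subgroups, so some non-trivial coarsening $v'$ is trivial on the field generated by the coefficients of $f$. The residue field of $v'$ is algebraically closed. Lifting a pole from it gives a value of $f$ outside $\cO_{v'}$, again a contradiction.

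Thus $F$ is integral over $R$, and $R$ is a field. If $R\ne F$, some $R$-embedding $\sigma\colon F\to\overline F$ moves an element $y$. Then $f(m+ny)=f^\sigma(m+n\sigma y)$ for all integers $m,n$. These pairs of arguments are Zariski-dense in the plane, so $f$ is constant, which is absurd.
\end{proof}

\section{Rational points on dihedral twists}

Throughout this section, $\ell$ is an odd prime, $k$ is a number field, and $E/k$ is an elliptic curve with $E[\ell]\subseteq E(k)$. In particular, $\mu_\ell\subset k$. If $E$ has split multiplicative reduction at $w$, we let $C_w\subset E[\ell]$ be the image of $\mu_\ell$ under the Tate uniformization. The Tate parameter is an $\ell$th power, so the Kummer image of $E(k_w)$ is $H^1(k_w,\bbf_\ell)\otimes C_w$.

Let $\eta_1$, $\eta_2$ and $\eta_3=\eta_1\eta_2$ be the non-trivial characters of a biquadratic extension $k''/k$, and put $H_i=H^1(k,\bbf_\ell(\eta_i))$. We regard $H_i$ as the $\eta_i$-eigenspace in $H^1(k'',\bbf_\ell)$. The local groups $H^1(k_w,\bbf_\ell(\eta_i))$ are symplectic spaces under cup product. For $w\nmid\ell$, the local group is zero if $\eta_i$ is non-trivial at $w$, and is a plane otherwise. This plane contains the unramified line and $\ell$ other lines, which we call \emph{ramified}.

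We use Poitou--Tate duality in the following form \cite[Theorem 2.3.4]{KS}. Impose Lagrangian local conditions, almost all unramified, outside a finite set of primes containing those above $\ell$. Then the classes satisfying these conditions have Lagrangian image in the sum of the local groups at that finite set.

\begin{prop}\label{twist}
Assume \textup{(TS)}. Let $w_0\nmid\ell$ be a prime of $k$, and let $\psi\in H_1$ and $\chi_0\in H_3$. Suppose:
\begin{enumerate}[$(a)$]
\item $E$ has split multiplicative reduction at $w_0$ and at all $w\mid\ell$, and the dimension of
$$V_C=\bigoplus_{w\mid\ell,\ C_w=C}H^1(k_w,\bbf_\ell)$$
is the same for all lines $C\subset E[\ell]$.
\item Both $\eta_1$ and $\eta_2$ are trivial at all $w\mid\ell$. At $w_0$, $\eta_1$ is trivial and $\eta_2$ is not. At all other primes of bad reduction, both are non-trivial.
\item Both $\psi$ and $\chi_0$ are everywhere unramified and trivial at all $w\mid\ell$, and $\psi$ is non-trivial at $w_0$.
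\end{enumerate}
Let $e$ generate $C_{w_0}$. Then there is $\chi\in H_3$ with the following property. For every $s\in\bbf_\ell$, if $k_s/k''$ is the extension cut out by $\chi+s\chi_0$, then the restriction of $\psi\otimes e$ to $H^1(k_s,E[\ell])$ is the Kummer class of a point of $E(k_s)$.
\end{prop}

We need some notation for the proof. Put
$$V_2=\bigoplus_CV_C,\qquad V_1=V_2\oplus H^1(k_{w_0},\bbf_\ell).$$
A \emph{system} is a finite set $Q$ of primes $q\nmid\ell$, split completely in $k''$ and with $\chi_0$ trivial at $q$, together with a ramified line $D_q\subset H^1(k_q,\bbf_\ell)$ for each $q\in Q$. By (b), these are primes of good reduction. For $i=1,2$, let $\cN_i\subset H_i$ be the finite group of classes which lie in $D_q$ at each $q\in Q$ and are unramified at all other primes not above $\ell$, except that no condition is imposed at $w_0$. Let $\Lambda_i$ and $Z_i$ be the image and kernel of $\cN_i\to V_i$. The subspace $\Lambda_i$ is Lagrangian.

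The following lemma is of a kind familiar from \cite{KS}.

\begin{lem}\label{step}
Add one prime $q$ to a system. Fix $i$, omit it from the notation, and let $\varphi\colon\cN\to\bbf_\ell$ be evaluation at the Frobenius of $q$. Denote the new groups by $\cN'$, $\Lambda'$ and $Z'$. Then $\ker\varphi\subseteq\cN'$, and:
\begin{enumerate}[$(a)$]
\item If $\varphi(Z)\neq0$, then $\Lambda'=\Lambda$ and $\dim Z'=\dim Z-1$ for every $D_q$.
\item If $\varphi=0$, then $\Lambda'=\Lambda$ for every $D_q$, and $\cN'=\cN$ for all but at most one $D_q$.
\item If $\varphi$ comes from a non-zero form on $\Lambda$ with kernel $\Lambda_0$, then every Lagrangian containing $\Lambda_0$, other than $\Lambda$, equals $\Lambda'$ for some $D_q$.
\end{enumerate}
\end{lem}

\begin{proof}
Elements of $\ker\varphi$ vanish at $q$, so they lie in $\cN'$. Let $W=H^1(k_q,\bbf_\ell)$, with unramified line $U$. If we drop the condition at $q$, the resulting classes have Lagrangian image $\Gamma\subset V\oplus W$.

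In case (a), $\Gamma$ contains $0\oplus U$, so $\Gamma\subseteq V\oplus U$. Hence $\cN'=\ker\varphi$, and $\cN=\cN'+Z$.

In case (b), $\Gamma$ contains $\Lambda\oplus0$, so $\Gamma=\Lambda\oplus U'$ for a line $U'$. Thus $\Lambda'=\Lambda$, and $\cN'=\cN$ unless $D_q=U'$.

In case (c), $\Gamma\cap(V\oplus0)=\Lambda_0$, so $\Gamma$ projects onto $\Lambda_0^\perp\subset V$. Also $\Gamma$ contains a vector whose second component spans $U$. Any $(0,y)\in\Gamma$ therefore has $y\in U$; it comes from $Z$, so $y=0$. Thus $\Gamma$ defines an isomorphism $\Lambda_0^\perp/\Lambda_0\to W$ taking $\Lambda/\Lambda_0$ to $U$. The other lines correspond to the ramified lines.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{twist}]
Divide the $\ell+1$ lines of $E[\ell]$ into pairs. For each pair $\{C,C'\}$, the graph of an anti-isometry $V_C\to V_{C'}$ is a Lagrangian in $V_C\oplus V_{C'}$ which meets both summands trivially. Let $\Lambda_2^*$ be the sum of these graphs, and let $\Lambda_1^*=\Lambda_2^*\oplus\langle\psi_{w_0}\rangle$.

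\emph{Step 1. There is a non-empty system with $\psi\in\cN_1$, and with $\Lambda_i=\Lambda_i^*$ and $Z_i=0$ for $i=1,2$.}

The spaces $H_1$, $H_2$ and $H_3$ are independent in $H^1(k'',\bbf_\ell)$. By Chebotarev's theorem, we can therefore add to any system a prime with prescribed forms $\varphi_1$ on $\cN_1$ and $\varphi_2$ on $\cN_2$. We start from the empty system, for which $\psi\in\cN_1$, and always take $\varphi_1(\psi)=0$.

If $\Lambda_i\ne\Lambda_i^*$, choose $y\in\Lambda_i^*\setminus\Lambda_i$. Let $\varphi_i$ be pairing with $y$, and let the other form be zero. This respects $\varphi_1(\psi)=0$, since $\psi$ maps into $\Lambda_1^*$. By parts (b) and (c) of Lemma~\ref{step}, we can replace $\Lambda_i$ by $(\Lambda_i\cap y^\perp)+\langle y\rangle$ and leave the other Lagrangian unchanged. This increases $\dim(\Lambda_i\cap\Lambda_i^*)$, so eventually $\Lambda_i=\Lambda_i^*$ for both $i$.

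If now $Z_i\ne0$, choose $\varphi_i$ non-zero on $Z_i$, and let the other form be zero. We can keep $\varphi_1(\psi)=0$ because $\psi\notin Z_1$. By parts (a) and (b), a suitable $D_q$ shrinks $Z_i$ and changes neither the Lagrangians nor the other kernel. When both kernels are zero, add one more prime with $\varphi_1=\varphi_2=0$. As $\ell\ge3$, some $D_q$ leaves both $\cN_i$ unchanged.

\emph{Step 2. There is $\chi\in H_3$ which is trivial above $\ell$, spans $D_q$ for each $q\in Q$, and otherwise ramifies only at primes where $\eta_1$ and $\eta_2$ are both non-trivial.}

Let $T$ consist of $Q$ and the primes above $\ell$, and let $\cG\subset H_3$ be the finite group of classes unramified outside $T$. Let $k'$ be the field cut out by $\eta_3$. The extension of $k'$ cut out by $\cG$ has odd degree, so it is linearly disjoint from $k''$. By Chebotarev's theorem, there is a finite set $T'$ of primes, split in $k'$ and with $\eta_1$ and $\eta_2$ non-trivial, such that no non-zero element of $\cG$ vanishes at all of $T'$. By duality, the classes unramified outside $T\cup T'$ map onto the sum of the local groups at $T$.

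\emph{Step 3. The Selmer group.}

The class $\chi'=\chi+s\chi_0$ also has the properties of Step 2, and it is non-zero as $Q$ is non-empty. It cuts out a cyclic extension $L/k'$ of degree $\ell$, dihedral over $k$. Let $E_1$ be the twist of $E$ by $\eta_1$, and let $A/k'$ be the kernel of the trace $\mathrm{Res}_{L/k'}E_1\to E_1$. The ring $\bbz[\zeta_\ell]$ acts on $A$, and for $\pi=1-\zeta_\ell$ we have $A[\pi]=E_1[\ell]$ \cite[\S\S3--4]{MR}. Over a field containing $L$, we have $A\cong\bbz[\zeta_\ell]\otimes E_1$, so the Kummer images of $A$ for $\pi$ and of $E_1$ for $\ell$ coincide. By Shapiro's lemma,
$$\Sel_\pi(A/k')\subseteq H^1(k',E_1[\ell])=(H_1\oplus H_2)\otimes E[\ell].$$
We list the local conditions above each prime $w$ of $k$. Each is a direct sum of conditions on the two summands.
\begin{itemize}
\item If $\eta_1$ and $\eta_2$ are both non-trivial at $w$, the local group is zero.
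\item If $w\mid\ell$, or if $w=w_0$ (where $\eta_3$ is non-trivial), then $\chi'$ is trivial at $w$. The condition is $H^1(k_w,\bbf_\ell(\eta_i))\otimes C_w$.
\item If $w=q\in Q$, the condition is $D_q\otimes E[\ell]$. Indeed, at each of the two primes above $q$, the Kummer image has dimension $\dim A[\pi]=2$. Galois acts on $A[\pi^2]\cong E[\ell]\otimes\bbz[\zeta_\ell]/\pi^2$ through $\zeta_\ell^{\pm\chi'}$, so the points of $A[\pi]$ already give all of $D_q\otimes E[\ell]$.
\item In all other cases, $A$ has good reduction above $w$, and the condition is to be unramified.
\end{itemize}

The Selmer group thus consists of those elements of $(\Lambda_1^*\oplus\Lambda_2^*)\otimes E[\ell]$ which satisfy the conditions at $\ell$ and $w_0$. Consider the graph attached to a pair $\{C,C'\}$, with generators $c$ and $c'$. If $y,y'$ lie in the graph and $y\otimes c+y'\otimes c'$ satisfies the conditions, then $y'$ has zero component in $V_C$ and $y$ has zero component in $V_{C'}$. Hence $y=y'=0$. Only the summand at $w_0$ remains, and
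$$\Sel_\pi(A/k')=\langle\psi\otimes e\rangle .$$

Since $L/k$ is dihedral, $E_1$ is defined over $k$, and $E_1(k')[\ell]=0$, the dimension of $\Sel_\pi(A/k')$ has the same parity as the $\bbz_\ell[\zeta_\ell]$-corank of $\Sel_{\ell^\infty}(A/k')$. This is a theorem of Mazur and Rubin \cite[\S6 and Appendix A]{MR}. By (TS) for $E_1/L$, that corank is the $\bbz[\zeta_\ell]$-rank of $A(k')$. The rank is therefore positive, so $\psi\otimes e$ comes from $A(k')$. Restricting to $k_s=Lk''$ gives the proposition.
\end{proof}

\section{Valuations on ultraproducts of number fields}\label{sec-val}

We now prove Theorem~\ref{valuations}. Let $v$ be a free valuation on an ultraproduct $F$ of number fields, and extend it to $\overline F$. Suppose its decomposition group is non-trivial. Then, for some prime $\ell$, this group contains an element $h$ which topologically generates a non-trivial pro-$\ell$ group. The fixed field $\Omega$ of $h$ is henselian and contains $\mu_\ell$, and some $a\in\Omega$ is not an $\ell$th power in $\Omega$. Every element of $\Omega$ congruent to $1$ is an $\ell$th power.

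By Lemma~\ref{approx}(d), we may replace $F$ by a finite extension inside $\Omega$, so we assume $a\in F$ and $\mu_\ell\subset F$. Arguments about primes of $F$ and its finite extensions are carried out in each component. By Lemma~\ref{approx}(b), we can choose elements which satisfy open conditions at any finite set of places and are also close to a given element at $v$.

\begin{proof}[Proof of Theorem~\ref{valuations} for $\ell=2$]
We use the following consequence of (TS), due to Harpaz and Skorobogatov \cite[Theorem A]{HS}. Let $g_1,g_2$ be quartics over a number field, each with Galois group $S_4$. Let $w_1,w_2$ be distinct primes not dividing $6$, at which both are integral, with $\operatorname{ord}_{w_j}(\operatorname{disc}g_i)=\delta_{ij}$. If the Kummer surface $z^2=g_1(x)g_2(y)$ is everywhere locally soluble, then its rational points are Zariski-dense.

Choose $w_1\nmid 6$, with uniformizer $\pi_1$. Let $g_1$ be close to $a(x^2-a)^2$ at $v$ and to $(x^2-\pi_1)(x^2-1)$ at $w_1$. We also require its reductions at two other primes to have factorization types $(4)$ and $(1,3)$, which forces the Galois group to be $S_4$. The polynomial $g_1$ takes a non-zero square value at every place outside a finite set $S$, and $w_1\notin S$.

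Next choose $w_2\nmid6$ outside $S$ at which $g_1$ is integral with unit discriminant. Let $g_2$ be monic, close to $(x^2-a)^2$ at $v$, to $(x^2-\pi_2)(x^2-1)$ at $w_2$, and to $x^4-1$ at $S\cup\{w_1\}$. We force its Galois group to be $S_4$ using two further primes. At places outside $S$, the monic quartic $g_2$ takes a non-zero square value. At places in $S$ it has a simple root, so it represents every square class. The surface thus has smooth points everywhere locally, and $z^2=g_1(x)g_2(y)$ has a solution in $F$.

As $a$ is not a square in $\Omega$, we have $v(x^2-a)=\min(2v(x),v(a))$ for all $x\in\Omega$. For sufficiently close approximations at $v$, it follows that
$$\frac{g_1(x)}{a(x^2-a)^2}\equiv\frac{g_2(y)}{(y^2-a)^2}\equiv1\pmod{\fm_v}$$
for all $x,y\in\Omega$. So $g_1(x)g_2(y)$ is never a square in $\Omega$, a contradiction.
\end{proof}

From now on $\ell$ is odd, so $\Omega$ has no quadratic extensions. We need two lemmas. The first says that $h$ acts trivially on the components of a degenerate elliptic curve. Since $v$ may have any rank, we give the computation, which follows \cite[\S V.4]{Silverman}.

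\begin{lem}\label{node}
Let $E$ be the curve $y^2=x^3+x^2+b$, where $b\in\Omega^*$ and $v(b)>0$. There is a line in $E[\ell]$ which contains every $\ell$-torsion point of the form $hR-R$, $R\in E(\overline F)$.
\end{lem}

\begin{proof}
Let $E_0$ be the group of points with non-singular reduction. Its complement consists of the points with $v(x)>0$ and $v(y)>0$. Reduction embeds $E_0[\ell]$ in the multiplicative group of the residue field, so $E_0[\ell]$ is cyclic. As $\ell$ is odd, it suffices to show that $2(hR-R)\in E_0$.

We may assume $R=(x,y)\notin E_0$ and $hR=(x',y')\neq R$. Put $p=y+x$ and $q=y-x$, and define $p'$ and $q'$ similarly. Then $v(p')=v(p)$ and $v(q')=v(q)$. Suppose two points outside $E_0$, with abscissas $x_1$ and $x_2$, lie on a line of slope $m$ with $v(m-1)=v(m+1)$. Then $v(m^2-1)\le0$. Their sum has abscissa $m^2-1-x_1-x_2$, and so it lies in $E_0$.

If $v(p)\ne v(q)$, then $hR\ne-R$, so $x'\ne x$. The line through $hR$ and $-R$ has
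$$m-1=\frac{q'+p}{x'-x},\qquad m+1=\frac{p'+q}{x'-x}.$$
These have the same valuation, so $hR-R\in E_0$. If $v(p)=v(q)$, then $v(x^2)>v(p)$. Either $2R=0$, or the tangent at $R$ has
$$m-1=\frac{3x^2-2q}{2y},\qquad m+1=\frac{3x^2+2p}{2y}.$$
In both cases $2R\in E_0$, and hence $2(hR-R)\in E_0$.
\end{proof}

Let $k\subset\Omega$ be a finite extension of $F$, and let $\eta$ be a quadratic character of $k$. By Kummer theory, a sequence of classes in the groups $H^1(k_i,\bbf_\ell(\eta))$ defines a character of the absolute Galois group of the field cut out by $\eta$. We can evaluate this character at $h$. The second lemma adapts a classical construction of unramified extensions \cite{Yamamoto}.

\begin{lem}\label{characters}
Let $S_+$ and $S_-$ be disjoint finite sets of primes of $k$, with $S_-$ non-empty and $S_+$ containing the primes above $\ell$. There is a quadratic character $\eta$, trivial at $S_+$ and non-trivial at each prime of $S_-$, and an everywhere unramified class $\psi\in H^1(k,\bbf_\ell(\eta))$, trivial above $\ell$, with $\psi(h)\ne0$. If $w_0\in S_+$ does not divide $\ell$, we can take $\psi$ non-trivial at $w_0$.
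\end{lem}

\begin{proof}
Choose $x\in k^*$ close to $a$ at $v$ and close to $1$ at $S_+$, except that at $w_0$ it is a unit which is not an $\ell$th power. Then choose $t\in k^*$ very small at $v$ and at $S_+$, and very large at $S_-$ and at all primes where $x$ is not a unit. We also require $-t$ to be a non-square at each prime of $S_-$. Let $z$ be a root of
$$Z^2-xZ+t^\ell,$$
and let $\eta$ correspond to $k(z)$. The discriminant $x^2-4t^\ell$ is a square at $S_+$ and a non-square at $S_-$. The norm of $z$ is $t^\ell$, so the Kummer class of $z$ defines $\psi\in H^1(k,\bbf_\ell(\eta))$.

At every prime, the absolute values of the two roots are either $1$ and $|t|^\ell$, or both $|t|^{\ell/2}$. Hence the order of $z$ at every prime of $k(z)$ is divisible by $\ell$, and $\psi$ is unramified away from $\ell$. At each prime of $S_+$, and in $\Omega$, one root is $x$ times an $\ell$th power. This gives the remaining assertions.
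\end{proof}

\begin{proof}[Proof of Theorem~\ref{valuations} for odd $\ell$]
The curve $E_b\colon y^2=x^3+x^2+b$ has $j$-invariant $-256/(b(4+27b))$. If $b=-64\tau^\ell$, then over $\bbq(\mu_\ell)((\tau))$ it is a Tate curve whose parameter is an $\ell$th power. Its $\ell$-torsion is therefore rational over the $\tau$-adic henselization of $\bbq(\mu_\ell)(\tau)$. This field embeds in $\Omega$, with $\tau$ going to any given non-zero element of positive valuation. Fix such an element $\tau\in F$. Every $b$ close to $-64\tau^\ell$ at $v$ has the form $-64\tau'^\ell$ with $\tau'\in\Omega$ and $v(\tau')>0$, so $E_b[\ell]\subseteq E_b(\Omega)$.

Since $j$ has degree $2$ in $b$ and $\mathrm{PSL}_2(\bbf_\ell)$ has no subgroup of index $2$, the geometric monodromy of the family is transitive on the lines of $E_b[\ell]$. Over a number field, the values of $b$ for which the Galois action is not transitive thus form a thin set. A thin set can be avoided by open conditions at finitely many places outside any given finite set \cite[Theorem 3.5.3]{Serre}.

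Fix a prime $\mathfrak p\nmid2\ell$ of $F$. Choose $b\in F$ close to $-64\tau^\ell$ at $v$, small at $\mathfrak p$ and at the primes above $\ell$, and with transitive Galois action on the lines. Put $E=E_b$ and $k=F(E[\ell])\subset\Omega$. Then $E$ has split multiplicative reduction above $\mathfrak p$ and $\ell$, and $C_{\sigma w}=\sigma C_w$ for $\sigma\in\Gal(k/F)$. By transitivity, the spaces $V_C$ all have the same dimension. Also by transitivity, we can choose $w_0\mid\mathfrak p$ such that $C_{w_0}=\langle e\rangle$ is not the line of Lemma~\ref{node}.

Let $S_\ell$ be the set of primes of $k$ above $\ell$, and let $\Sigma$ be the set of primes of bad reduction outside $S_\ell\cup\{w_0\}$. It is non-empty, as it contains the other primes above $\mathfrak p$. Apply Lemma~\ref{characters} to $S_+=S_\ell\cup\{w_0\}$ and $S_-=\Sigma$ to obtain $\eta_1$ and $\psi$, with $\psi$ non-trivial at $w_0$. Apply it to $S_+=S_\ell\cup\Sigma$ and $S_-=\{w_0\}$ to obtain $\eta_3$ and $\chi_0$. With $\eta_2=\eta_1\eta_3$, all hypotheses of Proposition~\ref{twist} hold. Let $\chi$ be the class it provides.

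Since $\chi_0(h)\ne0$, there is $s\in\bbf_\ell$ with $(\chi+s\chi_0)(h)=0$. Then $k_s\subset\Omega$. The conclusion of Proposition~\ref{twist} involves only extensions of bounded degree, so it holds in the ultraproduct. Hence there is $R\in E(\overline F)$ with $\ell R\in E(k_s)$ and
$$hR-R=\psi(h)\,e .$$
As $\psi(h)\neq0$, this contradicts Lemma~\ref{node}.
\end{proof}

\end{document}
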